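# Associated Top Quark–Higgs Boson Production: Three-Loop Soft Corrections at Leading Color

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the soft-gluon corrections to the inclusive cross section for $pp\to t\bar th$ through three loops at leading color, for arbitrary masses, top-quark velocities and scattering angles. With a threshold variable adapted to the color flow, the soft function is, to all orders, a product of two heavy-quark jet functions and, in gluon fusion, one Drell–Yan soft function. Given the two-loop amplitude, this fixes every plus distribution at ${\cal O}(\alpha_s^5)$ and extends the resummation from NNLL to N³LL accuracy. It also fixes the endpoint term up to the three-loop virtual amplitude. The N³LL result carries over to the usual invariant-mass threshold.

---

**1.** The rate for $pp\to t\bar th$ depends on the top-quark Yukawa coupling at tree level. How well the LHC can measure this coupling therefore depends on how well the rate is predicted in QCD.

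The ${\cal O}(\alpha_s^3)$ cross section was obtained by Dawson, Orr, Reina and Wackeroth [1] and by Beenakker *et al.* [2]. The ${\cal O}(\alpha_s^4)$ cross section is now known with approximated two-loop amplitudes [3]. The $q\bar q$ two-loop contribution has recently been computed directly [4], and first leading-color values exist for $gg$ [5]. Beyond this order, the best predictions use soft-gluon resummation at next-to-next-to-leading logarithmic (NNLL) accuracy [6,7], or its expansion [8].

Further progress requires the soft function for two massive and two massless partons, which is known to two loops [9]. Its three-loop anomalous dimension is available for a single massive parton and for three-parton correlations [10]. To our knowledge, neither the complete anomalous dimension nor the three-loop soft function is known for $t\bar th$ kinematics.

In this letter we obtain both at leading color. The main result is Eq. (11). That planar Wilson-line diagrams split into dipoles is well known [11,12]. The new step is to let each dipole recoil differently, which leaves the inclusive cross section unchanged and turns each dipole into a function that is already known to three loops [13,14]. We take as given the standard soft and mass factorization that underlies Ref. [6].

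**2.** We take $N_c\to\infty$ with $\alpha_sN_c$ and $n_l/N_c$ fixed [11]. Here $\alpha_s$ is the $\overline{\rm MS}$ coupling with $n_l$ massless flavors, and $m_t$ is the pole mass. Closed top loops and additional top pairs are subleading.

Draw each gluon as two color lines and each quark as one color and one flavor line. Every leading amplitude is then labeled by a chain that runs from $t$ to $\bar t$ and contains each massless parton once, with neighbors sharing a line. Different chains do not interfere at leading color. Let $a$ be the incoming parton that comes first in the chain, and $b$ the other one. The chain reads
$$
t,\ [K_t],\ a,\ [K_0],\ b,\ [K_{\bar t}],\ \bar t , \tag{1}
$$
where each bracket is a possibly empty set of outgoing massless partons, labeled by its total momentum.

We absorb $K_t$ into the top quark with the initial–final mapping of the dipole formalism [15]:
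$$
P_t=p_t+K_t,\qquad 1-x_a=\frac{P_t^2-m_t^2}{2P_t\cdot p_a},\qquad \tilde p_t=P_t-(1-x_a)\,p_a . \tag{2}
$$
We define $x_b$ and $\tilde p_{\bar t}$ in the same way, with $(t,a)\to(\bar t,b)$. Both new momenta have mass $m_t$. With $s=2p_a\cdot p_b$, set
$$
Q^\mu=\tilde p_t^\mu+\tilde p_{\bar t}^\mu+p_h^\mu,\qquad z=Q^2/s . \tag{3}
$$
The momenta $\tilde p_t,\tilde p_{\bar t},p_h$ in the rest frame of $Q$, with the Collins–Soper axis as beam axis, define a point $\Phi$ of the Born phase space. These variables have three properties.

- *Range.* Let $R$ be the total final-state momentum not contained in $P_t$, so that $w=p_a-P_t=R-p_b$. Then $w\cdot p_a<0<w\cdot p_b$, and $w$ is spacelike. Hence $x_a=(m_t^2-w^2)/(2P_t\cdot p_a)$ lies in $(0,1]$, and so does $x_b$. Momentum conservation reads $x_ap_a+x_bp_b=Q+K_0$. Thus $z=x_ax_bx_0$, with $x_0=Q^2/(Q+K_0)^2\in(0,1]$.

- *Infrared safety.* An ordered amplitude is singular only when partons become soft or when neighbors become collinear, and it then factorizes onto the shortened chain [16]. Soft partons do not change the brackets' momenta, and a final-state collinear cluster lies inside one bracket. A cluster collinear to $p_a$ lies in the two brackets next to $a$. Its part in $K_0$ does not enter Eq. (3). Its part in $K_t$ does not change $\tilde p_t$, which is the unique vector of mass $m_t$ on the line $P_t+\lambda p_a$. So $Q$ and $\Phi$ are those of the reduced process, and $z$ is multiplied by the momentum fraction of the active parton. The same holds for $b$. The usual cancellations and $\overline{\rm MS}$ mass factorization therefore apply at fixed $Q^2$ and $\Phi$.

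- *Threshold.* The limit $z\to1$ forces $x_a,x_b,x_0\to1$, so all radiation is soft. With $v_t=p_t/m_t$ and $v_{\bar t}=p_{\bar t}/m_t$, to first order in the soft momenta,
$$
1-z=u_{ta}\cdot K_t+u_{ab}\cdot K_0+u_{b\bar t}\cdot K_{\bar t},
$$
$$
u_{ta}=\frac{v_t}{v_t\cdot p_a},\qquad u_{ab}=\frac{2Q}{Q^2},\qquad u_{b\bar t}=\frac{v_{\bar t}}{v_{\bar t}\cdot p_b}. \tag{4}
$$

Let $C_{ij}=d\hat\sigma/(dz\,d\Phi)$ be the sum over chains in which $a$ has flavor $i$ and $b$ has flavor $j$. The inclusive leading-color cross section at collider energy $\sqrt{s_H}$ is
$$
\sigma=2\sum_{ij}\int d\tau\int d\Phi\int_\tau^1\frac{dz}{z}\,{\cal L}_{ij}(\tau/z,\mu)\,C_{ij}(z,\Phi,\mu),\qquad \tau=\frac{Q^2}{s_H}. \tag{5}
$$
Here ${\cal L}_{ij}(y)=\int (dx/x)\,f_i(x)f_j(y/x)$, and the factor 2 counts the proton that supplies $a$. Equation (5) is only a change of variables, made chain by chain. The distribution in $z$ is not observable, but $\sigma$ does not depend on this choice.

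We study the moments $\tilde C_{ij}=\int_0^1dz\,z^{N-1}C_{ij}$ at large $N$. Only $ij=q\bar q$ and $gg$ survive in this limit.

**3.** The virtual corrections enter through the hard function $H_{ij}$. It is the averaged square of the ordered amplitude $(t,a,b,\bar t)$, with its infrared poles removed in the $\overline{\rm MS}$ scheme, divided by the flux $2Q^2$. We write
$$
H_{ij}=H^{(0)}_{ij}\Big(1+\sum_{n\ge1}a_s^nH_n\Big),\qquad a_s=\frac{\alpha_s(\mu)}{4\pi}.
$$
The coefficient $H_1$ follows from the amplitudes of Refs. [1,2], and $H_2$ is the subject of Refs. [4,5].

Define
$$
Q_a=\frac{2p_a\cdot p_t}{m_t},\qquad Q_b=\frac{2p_b\cdot p_{\bar t}}{m_t},\qquad Q_0=\sqrt{Q^2},
$$
and let $C=N_c/2$, $C_q=C_F$ and $C_g=C_A$. At leading color, the two-loop singularities of Ref. [17] give
$$
\frac{d\ln H_{ij}}{d\ln\mu}=-2\gamma_{\rm cusp}\Big[C\ln\frac{\mu^2}{Q_aQ_b}+(C_i-C)\ln\frac{\mu^2}{Q_0^2}\Big]+4\gamma^i+4C\gamma^Q . \tag{6}
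$$
Here $\gamma^i$ is the collinear anomalous dimension of parton $i$. The cusp and heavy-quark anomalous dimensions $\gamma_{\rm cusp}$ and $\gamma^Q$ are given per unit Casimir. We do not assume Eq. (6) beyond two loops; it will follow from the real corrections.

**4.** Soft partons are emitted from Wilson lines. Let $V_t$ and $V_{\bar t}$ be fundamental lines from the hard vertex to future infinity along $v_t$ and $v_{\bar t}$. Let $Y_a$ and $Y_b$ be lines from past infinity to the vertex along $p_a$ and $p_b$. Define
$$
U_{ta}=V_tY_a,\qquad U_{ab}=Y_a^\dagger Y_b,\qquad U_{b\bar t}=Y_b^\dagger V_{\bar t}^\dagger .
$$
An incoming gluon turns its color matrix $T^A$ into $YT^AY^\dagger$. The soft operator for $gg$ is therefore $U_{ta}T^AU_{ab}T^BU_{b\bar t}$. For $q\bar q$ it is $U_{ta}\otimes U_{b\bar t}$.

Multiply by the conjugate operator and sum over colors. At large $N_c$ this gives a product of traces ${\rm tr}\,U_d^\dagger U_d$, one for each dipole $d$. There are three dipoles for $gg$ and two for $q\bar q$.

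A diagram that connects two traces has the topology of a cylinder rather than two disks, and is suppressed by $1/N_c^2$. Each leading cut diagram is thus a disjoint union of planar diagrams, one per trace. The cut crosses the disk of dipole $d$ from one of its Wilson lines to the other. The partons it meets are precisely those in the corresponding bracket of Eq. (1).

By Eq. (4), the weight $z^{N-1}\simeq e^{-N(1-z)}$ is also a product over brackets. The Jacobian of the mapping is $1+{\cal O}(1-z)$. It follows that, up to terms of order $\ln^kN/N$,
$$
\tilde C_{ij}=H_{ij}\prod_dS_d(u_d),\qquad
S_d(u)=\frac1{N_c}\sum_Xe^{-Nu\cdot K_X}\,{\rm tr}\,\langle0|\bar T\,U_d^\dagger|X\rangle\langle X|T\,U_d|0\rangle . \tag{7}
$$

The factor $S_{ab}(u_{ab})$ has two incoming lightlike lines and measures the energy in their rest frame. It is by definition the Drell–Yan threshold soft function.

We now show that $S_{ta}(u_{ta})$ equals the jet function of boosted heavy-quark effective theory [18,13]. Set $v=v_t$, $n\propto p_a$ and $x=\xi v$. By translation invariance,
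$$
W(\xi)=\frac1{N_c}{\rm tr}\,\langle0|\bar T[Y_a^\dagger(x)V_t^\dagger(x)]\;T[V_t(0)Y_a(0)]|0\rangle \tag{8}
$$
is the sum in Eq. (7) with weight $e^{-i\xi v\cdot K_X}$. It is analytic for ${\rm Im}\,\xi<0$, and $S_{ta}=W(-2iN/Q_a)$. It is enough to identify $W$ for $\xi>0$, which takes three steps.

(i) Along $V_t(0)Y_a(0)$, time ordering agrees with path ordering, so the ordering symbols can be dropped. Because $x$ lies on the top-quark line, $V_t(0)=V_t(x)\,[x,0]$, where $[x,0]$ is the straight segment from $0$ to $x$. Unitarity of $V_t(x)$ gives
$$
W(\xi)=\frac1{N_c}{\rm tr}\,\langle0|Y_a^\dagger(x)\,[x,0]\,Y_a(0)|0\rangle . \tag{9}
$$
This cancellation is the reason for choosing $u_{ta}\parallel v_t$.

(ii) In Eq. (9), the light-front time $n\cdot y$ of the fields never decreases from right to left. It is $0$ on $Y_a(0)$, grows along the segment, and equals $\xi\,n\cdot v$ on $Y_a^\dagger(x)$. A point with larger $n\cdot y$ cannot lie in the causal past of one with smaller $n\cdot y$. The operator order of the fields $n\cdot A$ within one lightlike line is immaterial, as in the Drell–Yan case [19]. By microcausality, Eq. (9) is therefore a time-ordered Wilson loop. Its contour is the segment together with two lightlike rays that extend to the past.

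(iii) Time-ordered gluon Green functions are invariant under $A_\mu(y)\to-A_\mu(x-y)$. Indeed, in momentum space a function with $k$ vector indices changes by $(-1)^k$ when all momenta are reversed. This reflection maps the segment onto itself, reverses its orientation, and turns both rays toward the future. Charge conjugation restores the orientation.

The resulting loop is the one that defines the jet function in Eq. (2.2) of Ref. [13]. In the notation of that paper, $W(\xi)=m\tilde B(\xi/2)$. The equality holds for the bare functions in $4-2\epsilon$ dimensions, and hence after minimal subtraction. The dipole $S_{b\bar t}$ follows by charge conjugation.

Write the renormalized jet and Drell–Yan functions as $e^{C_Fj(L)}$ and $e^{C_Fs(L)}$, and define
$$
L_k=\ln\frac{\mu\bar N}{Q_k}\quad(k=a,b,0),\qquad \bar N=Ne^{\gamma_E}. \tag{10}
$$
At leading color $C_F=C$, and Eq. (7) becomes, to all orders in $\alpha_s$,
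$$
\boxed{\;\tilde C_{ij}=H_{ij}\,e^{E},\qquad E=C\,\big[j(L_a)+j(L_b)\big]+(C_i-C)\,s(L_0)\;} \tag{11}
$$
The coefficient $C_i-C$ is $N_c/2$ for $gg$ and is subleading for $q\bar q$. The soft factor depends on the top-quark kinematics only through $Q_a$ and $Q_b$.

We have checked Eq. (11) in three ways.

- *One loop.* Integrate the eikonal factor with an incoming light line in the top rest frame. With gluon energy $\omega$ and $y=(1-\cos\vartheta)/2$, the coefficient of $a_sC_F$ in the bare $S_{ta}$ is
$$
\frac{4(\mu^2e^{\gamma_E}/4)^\epsilon}{\Gamma(1-\epsilon)}\int_0^\infty\frac{d\omega\,e^{-2N\omega/Q_a}}{\omega^{1+2\epsilon}}\int_0^1\frac{dy\,(1/y-1)}{[y(1-y)]^\epsilon}
=\frac{2(1-\epsilon)\Gamma(1-\epsilon)}{\epsilon^2(1-2\epsilon)}\,e^{\epsilon(2L_a-\gamma_E)} .
$$
Its finite part is $4L_a^2+4L_a+4+\pi^2/6$, which is the one-loop jet function [18].

- *Two loops.* The two-loop constants of $j$ and $s$ at $L=0$ are [18,14]
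$$
c^j_2=C_A\Big(\tfrac{5918}{81}+\tfrac{139\pi^2}{108}-\tfrac{101\zeta_3}{9}-\tfrac{17\pi^4}{180}\Big)-n_l\Big(\tfrac{1124}{81}+\tfrac{5\pi^2}{54}-\tfrac{2\zeta_3}{9}\Big),
$$
$$
c^s_2=C_A\Big(\tfrac{2428}{81}+\tfrac{67\pi^2}{54}-\tfrac{22\zeta_3}{9}-\tfrac{\pi^4}{3}\Big)-n_l\Big(\tfrac{328}{81}+\tfrac{5\pi^2}{27}-\tfrac{4\zeta_3}{9}\Big).
$$
For top quarks at rest, $Q_a=Q_b=Q_0$ and $E=C_is+C_A(j-s/2)$. At $L=0$, the $a_s^2$ coefficient of $e^{C_A(j-s/2)}$ is
$$
C_A^2\Big(\tfrac{1784}{27}+\tfrac{2\pi^2}{3}-10\zeta_3+\tfrac{13\pi^4}{180}\Big)-\tfrac{320}{27}C_An_l .
$$
This agrees with the direct calculation of the color-octet soft function, which uses incoming lines [20].

- *Scale independence.* The two functions obey [13,14]
$$
\frac{dj}{d\ln\mu}=2\gamma_{\rm cusp}L+\gamma^j,\qquad \frac{ds}{d\ln\mu}=4\gamma_{\rm cusp}L+\gamma^s . \tag{12}
$$
The parton densities obey $d\ln\tilde f_i/d\ln\mu=-2C_i\gamma_{\rm cusp}\ln\bar N+2\gamma_i^\phi$, where $4(\gamma^i+\gamma^\phi_i)=-C_i\gamma^s$ [19]. All logarithms cancel in the scale derivative of $\ln(\tilde f_i\tilde f_jH_{ij}e^E)$. The remaining terms cancel if
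$$
\gamma^j=\tfrac12\gamma^s-2\gamma^Q ,
$$
which the known coefficients satisfy [13,21]. Conversely, scale independence and Eq. (11) imply Eq. (6) beyond two loops.

Equation (7) also covers the usual threshold variable $z'=(p_t+p_{\bar t}+p_h)^2/s$ of Ref. [6]. In that case $u_d=u_{ab}$ for every dipole, so Eq. (11) is multiplied by $R_tR_{\bar t}$, where
$$
R_t=S_{ta}(u_{ab})/S_{ta}(u_{ta}).
$$
The hard function and the mass factorization counterterms are the same for $z$ and $z'$. The product $R_tR_{\bar t}$ is therefore finite and independent of $\mu$. Its two factors depend on independent velocities, and each equals 1 when its quark is at rest in the frame of $Q$. Each factor is thus finite by itself. Since $N$ enters only through the scale $Q_a/\bar N$,
$$
\ln R_t=C\sum_{n\ge1}r_n\,a_s^n(Q_a/\bar N), \tag{13}
$$
where the $r_n$ depend only on the velocity $\beta$ of the top quark and its angle $\theta$ to parton $a$ in that frame. In particular, the change of variable introduces no new anomalous dimension.

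To find $r_1$, work in the top rest frame. Let $\chi$ and $c$ be the cosines of the angles that the gluon and $\vec p_a$ make with $\vec Q$, so that $1-\beta c=(1-\beta^2)/(1-\beta\cos\theta)$. The energy integral gives minus the logarithm of $u_{ab}\cdot k/u_{ta}\cdot k=(1-\beta\chi)/(1-\beta c)$. The azimuthal average of $1/(1-\hat k\cdot\hat p_a)$ is $1/|\chi-c|$. Hence
$$
\begin{aligned}
r_1&=-2\int_{-1}^1d\chi\,\Big(\frac{2}{|\chi-c|}-1\Big)\ln\frac{1-\beta\chi}{1-\beta c}\\
&=4\Big[\sum_\pm{\rm Li}_2\Big(1-\frac{1-\beta\cos\theta}{1\pm\beta}\Big)+\frac1{2\beta}\ln\frac{1+\beta}{1-\beta}-1+\ln\frac{Q_a}{Q_0}\Big].
\end{aligned} \tag{14}
$$
The coefficient $r_2$ is fixed by the massive–massless dipole of the known two-loop soft function [9]. The coefficient $r_3$ is not known, and is not needed at N³LL.

**5.** We now give the corrections explicitly. Expand each quantity as $X=\sum_{n\ge1}a_s^nX_n$. For $f=j$ or $s$, let $c^f_n=f_n(0)$, with $\kappa=2$ for $j$ and $\kappa=4$ for $s$. Equation (12) gives
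$$
f_n(L)=c_n^f+\int_0^LdL'\Big[\kappa\,\gamma_{{\rm cusp},n}L'+\gamma^f_n+2\sum_{k=1}^{n-1}k\,\beta_{n-1-k}\,f_k(L')\Big]. \tag{15}
$$
All inputs through $n=3$ are known analytically [13,14,21]. For $N_c=3$ and $n_l=5$ we have $\beta_0=23/3$, $\beta_1=116/3$, and:

| $n$ | $\gamma_{\rm cusp}$ | $\gamma^Q$ | $\gamma^j$ | $\gamma^s$ | $c^j$ | $c^s$ |
|---|---|---|---|---|---|---|
| 1 | 4 | −2 | 4 | 0 | 5.6449 | 3.2899 |
| 2 | 27.633 | −16.241 | −24.676 | −114.32 | 116.61 | −6.2756 |
| 3 | 179.41 | −89.579 | −315.11 | −988.53 | 3440 | −1144.0 |

The entry $c_3^j$ comes from $C_Fc_3^j=50.054\,n_l^2-1899.8\,n_l+12834$ [13]. Using $N_c=3$ retains some subleading-color terms, which we do not claim to be complete. Equation (15) then gives
$$
\begin{aligned}
j_1&=4L^2+4L+5.6449,\\
j_2&=20.444L^3+58.299L^2+61.880L+116.61,\\
j_3&=156.74L^4+699.06L^3+1282.9L^2+3697.4L+3440,\\
s_1&=8L^2+3.2899,\\
s_2&=40.889L^3+55.265L^2-63.871L-6.2756,\\
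s_3&=313.48L^4+771.16L^3-620.55L^2-926.56L-1144.0 .
\end{aligned} \tag{16}
$$

With $E_n=C[j_n(L_a)+j_n(L_b)]+(C_i-C)s_n(L_0)$, the ${\cal O}(\alpha_s^5)$ term of Eq. (11) is
$$
\tilde C^{(3)}_{ij}=a_s^3H^{(0)}_{ij}\Big[E_3+E_1E_2+\tfrac16E_1^3+H_1\big(E_2+\tfrac12E_1^2\big)+H_2E_1+H_3\Big]. \tag{17}
$$
NNLL resummation fixes the terms $\ln^6N,\dots,\ln^3N$ of this expression, and the $\ln^2N$ term needs only two-loop input. The $\ln N$ term and the soft part of the constant need three-loop information, which $E_3$ supplies. The three-loop amplitude enters only through the constant $H_3$.

The Laplace transform of $(1-z)^{-1-\eta}/\Gamma(-\eta)$ is $N^\eta$. Therefore, up to terms that vanish with $\delta_s$,
$$
\int_{1-\delta_s}^1dz\,C_{ij}=\tilde C_{ij}\big(\ln\bar N\to\partial_\eta\big)\,\frac{e^{\gamma_E\eta}\,\delta_s^{-\eta}}{\Gamma(1-\eta)}\bigg|_{\eta=0}. \tag{18}
$$
This determines all six distributions $[\ln^k(1-z)/(1-z)]_+$, $0\le k\le5$, at ${\cal O}(\alpha_s^5)$. It is the analogue, two orders higher, of the soft-plus-virtual term in the two-cutoff calculation of Ref. [1].

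The logarithms are resummed by integrating Eq. (12) from the scale where $L_k=0$:
$$
f(L_k)=\sum_nc_n^f\,a_s^n(Q_k/\bar N)+\int_{Q_k/\bar N}^{\mu}\frac{d\mu'}{\mu'}\Big[\kappa\,\gamma_{\rm cusp}\ln\frac{\mu'\bar N}{Q_k}+\gamma^f\Big], \tag{19}
$$
with the anomalous dimensions evaluated at $\alpha_s(\mu')$. Take $\mu\sim Q_0$, the table above, $H_{1}$ and $H_2$, and the four-loop cusp anomalous dimension and beta function [22]. Equations (11) and (19) then have N³LL accuracy, and only $H_3$ is missing for N³LL′. At relative order $\alpha_s^n$ they fix $\ln^kN$ for $k\ge2n-5$, compared with $k\ge2n-3$ at NNLL.

Including Eq. (13) with $r_1$ and $r_2$ gives N³LL accuracy for the variable $z'$ as well. In that form the result can be added to the full-color prediction of Ref. [7]: one adds the leading-color difference between N³LL and NNLL, with its terms through ${\cal O}(\alpha_s^4)$ removed.

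As an indication of size, set $L_k=0$ and $\alpha_s=0.1$. The first three terms of $E$ in gluon fusion are then $0.174$, $0.022$ and $0.004$. These numbers describe the soft factor alone and are not corrections to the hadronic rate.

**6.** At leading color, the soft function for $pp\to t\bar th$ reduces to all orders to two universal functions of one variable. This gives the three-loop soft corrections for arbitrary top-quark kinematics, all ${\cal O}(\alpha_s^5)$ plus distributions in terms of the two-loop amplitude, and N³LL resummation.

The result is not the complete ${\cal O}(\alpha_s^5)$ cross section. It omits subleading color, including Coulomb exchange between the top quarks, as well as the constant $H_3$ and the terms that vanish as $N\to\infty$. We have not evaluated the hadronic cross section numerically. The derivation uses only that the Higgs boson is colorless, so it applies equally to $t\bar t$, $t\bar tZ$ and $t\bar tW$ production.
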